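# Optimal verification of sparse stoquastic Hamiltonians, and the impossibility of black-box gap amplification for StoqMA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grilo and Rozos proved that the ground-energy problem for $d$-sparse stoquastic Hamiltonians is StoqMA-complete. Their verifier turns an energy promise gap $\delta$ into a completeness–soundness gap of order $\delta/d^2$. We show that the optimal gap is $\Theta(\delta/\sqrt d)$. A simple verifier attains it, and no black-box verifier of subexponential cost does better. We also make the hardness reduction gap-preserving and show that it is optimal up to a factor $\log d$. Finally, we answer the gap amplification question for StoqMA negatively relative to a classical oracle: the gap cannot be increased even by a factor $1.01$.

## 1. Introduction

A *stoquastic verifier* [BBT] receives a quantum witness, appends ancillas $|0\rangle$ and $|+\rangle$, and applies a classical reversible circuit. It accepts if the first qubit is then measured in the state $|+\rangle$. For $\frac12\le s<c\le1$, let $\mathsf{StoqMA}[c,s]$ be the class defined by uniform polynomial-size verifiers with completeness $c$ and soundness $s$. The *gap* is $c-s$. No gap amplification is known, so these parameters are an essential part of any completeness theorem.

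An instance of $\mathrm{StoqSH}_d[\alpha,\beta]$ is a real symmetric matrix $H$ on $n$ qubits with $0\preceq H\preceq I$, nonpositive off-diagonal entries, and at most $d\le\mathrm{poly}(n)$ nonzero entries per row. Entries and thresholds are dyadic rationals, and rows are supplied by an oracle or a circuit. The task is to distinguish $\lambda_{\min}(H)\le\alpha$ from $\lambda_{\min}(H)\ge\beta$. We write $\delta=\beta-\alpha$.

### Previous results

- Grilo and Rozos [GR] proved that StoqSH is StoqMA-complete. Their verifier has gap $\Theta(\delta/d^2)$. Hardness comes from the clock construction of [BBT], whose sparsity and loss in the gap grow with the circuit size.
- Hamoudi, Le Borgne and Teganahally Sridhara [HLS] gave a verifier with acceptance probability $\frac12+\langle\psi|A|\psi\rangle/(2d)$ for adjacency matrices $A$ of degree-$d$ graphs. They separated StoqMA from MA by a classical oracle. Their separating problem has constant gap, and they note that gap amplification remains open.
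- Aharonov, Grilo and Liu [AGL] proved that StoqMA with negligible completeness error lies in MA. This leaves open amplification to a constant gap, or to any fixed inverse-polynomial error.
- Gay and Jeronimo [GJ] proved $\mathsf{StoqMA}(k)=\mathsf{StoqMA}$, so the separable problem of [GR] is also StoqMA-complete.

### New results

A *black-box verifier* accesses its input matrix through query gates. For every input, including those that violate the promise, a query gate is a permutation of basis states. It can be evaluated and inverted on any basis state by reading one row of the input. This covers the oracles of [GR, HLS]. The *cost* of the verifier is the maximum of its witness length and its number of query gates. The rest of the circuit may have any size.

**Theorem 1 (optimal containment).**

(a) $\mathrm{StoqSH}_d[\alpha,\beta]$ has a polynomial-size black-box stoquastic verifier with
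$$c=\frac12+\frac{1-\alpha}{1+\sqrt d}-2^{-n},\qquad s=\frac12+\frac{1-\beta}{1+\sqrt d}.$$

(b) Let $d$ exceed an absolute constant, $\frac13\le\alpha<\beta\le\frac12$, and $n\ge(\sqrt d/\delta)^{61}$. Every black-box stoquastic verifier for $\mathrm{StoqSH}_d[\alpha,\beta]$ of cost at most $2^{n^{1/7}}$ has
$$c-s\le600\,\delta/\sqrt d .$$

A *black-box reduction* computes each row of its output by querying its input. Its cost is the maximum of the number of output qubits and the number of queries per row.

**Theorem 2 (gap-preserving hardness).**

(a) For $1/\mathrm{poly}\le\varepsilon<c-s$, every problem in $\mathsf{StoqMA}[c,s]$ reduces in polynomial time to $\mathrm{StoqSH}_d[1-c,\,1-s-\varepsilon]$ with $d=\mathrm{poly}(1/\varepsilon)$.

(b) For all sufficiently small $\gamma>0$ and all $n\ge\gamma^{-13}$, some problem on $2^n$-vertex graphs has a polynomial-size black-box verifier with gap $\gamma$, while every black-box reduction of cost at most $2^{n^{1/7}}$ from it to $\mathrm{StoqSH}_d[\alpha,\beta]$ has $\delta=O(\gamma\log 2d)$.

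In particular, StoqSH with constant sparsity and constant gap captures exactly StoqMA with constant gap.

Define the log-odds ratio $\mathcal L(c,s)=\ln\frac{c(1-s)}{s(1-c)}\in(0,\infty]$.

**Theorem 3 (no relativizing amplification).** There is a classical oracle $O$ with the following property. Let $j\ge1$ be an integer, and let $(c,s)$ and $(c',s')$ be polynomial-time computable thresholds. Suppose that for all large $n$,
$$s\ge\tfrac12+n^{-j},\qquad \max(c,s')\le1-n^{-j},\qquad \mathcal L(c',s')\ge\mathcal L(c,s)+n^{-j}.$$
Then $\mathsf{StoqMA}^O[c,s]\not\subseteq\mathsf{StoqMA}^O[c',s']$. The separating language depends only on $(c,s,j)$.

This has three consequences relative to $O$.

1. For constants $\frac12<s<c<1$, neither parameter can be improved by any constant amount while the other is kept.
2. A gap $n^{-j}$ cannot be amplified to $1.01n^{-j}$, wherever the new thresholds are placed. Indeed, $\mathcal L(\frac12+2\gamma,\frac12+\gamma)=4\gamma+O(\gamma^3)$, whereas $\mathcal L(c',s')\ge4(c'-s')$ always holds.
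3. For every $j$, $\mathsf{StoqMA}^O[1-n^{-j},\frac12+n^{-j}]\not\subseteq\mathsf{MA}^O$, because $\mathsf{MA}^O\subseteq\mathsf{StoqMA}^O[1-2^{-n},\frac12+2^{-n}]$. This strengthens the separation of [HLS].

Parts (a) of Theorems 1 and 2 are short, and the main contribution is the three lower bounds. These are black-box statements. An unrelativized Theorem 3 would separate the promise versions of NP and AM. We have not optimized constants.

### Method

We construct random graphs of normalized spectral radius about $\sqrt z$, where $z$ is a hidden parameter. The acceptance probability of any classical algorithm with few queries is a polynomial in $z$. We prove that it is bounded by $6$ on the whole complex unit disc (Section 4).

The spectral moments of a stoquastic verifier are such acceptance probabilities. Since the verifier's spectrum is real, a contour argument shows that its top eigenvalue moves no faster than $\sqrt z$ in the hyperbolic metric (Section 5).

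Several ingredients are borrowed. Hiding a graph behind self-similar trees is due to Hastings [Has] and Gilyén, Hastings and Vazirani [GHV], and is also used in [HLS]; we use a randomized variant. Expressing stoquastic problems through traces of powers goes back to [BDOT, BBT]. Polynomial lower bounds for quantum witnesses appear, for example, in [AKKT]. Section 5 is inspired by the Schwarz–Pick lemma and Holmgren's uniqueness theorem, but uses neither.

## 2. Verifiers and the two reductions

Let a verifier have $m$ witness qubits and circuit $U$. Then $\Pi=U^{-1}X_1U$ is an involution of the basis states. Define the *bias matrix*
$$B_{uv}=\langle v,0,+|\,\Pi\,|u,0,+\rangle=\Pr_r\big[\Pi(u,0,r)=(v,0,r')\text{ for some }r'\big],\tag{1}$$
where $r$ is a uniform basis state of the $|+\rangle$ ancillas. The matrix $B$ is symmetric and nonnegative, with row sums at most $1$.

The verifier accepts $\psi$ with probability $(1+\langle\psi|B|\psi\rangle)/2$. By Perron–Frobenius, $\|B\|$ is an eigenvalue of $B$, so the maximum acceptance probability is $(1+\|B\|)/2$.

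Conversely, every efficiently computable involution $\Pi$ gives a verifier with bias matrix (1). Apply $\Pi$ controlled on a new $|+\rangle$ qubit and measure that qubit. An involution is implemented in place by computing its value, swapping, and uncomputing.

**Proof of Theorem 1(a).** The matrix $A=I-H$ is entrywise nonnegative and satisfies $A^2\preceq A$. Fix a row $u$ and put $t=A_{uu}$. Then $\sum_{v\ne u}A_{uv}^2\le t(1-t)$.

If $t=1$, this sum vanishes. Otherwise $H_{uu}\ne0$, so it has at most $d-1$ nonzero terms. Two applications of Cauchy–Schwarz give
$$\sum_vA_{uv}\le\tfrac12+(t-\tfrac12)+\sqrt{d-1}\sqrt{t(1-t)}\le\frac{1+\sqrt d}2=:\Lambda.\tag{2}$$

We now use a weighted form of the verifier of [HLS]. Take $e=n+\lceil\log_2d\rceil$ ancillas $|+\rangle$ and one flag ancilla $|0\rangle$. For each $u$, allocate disjoint intervals $I_{uv}\subseteq[2^e]$ of lengths $\lfloor2^eA_{uv}/\Lambda\rfloor$, in order of $v$. They fit by (2).

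Let $\Pi$ exchange $(u,\ i\text{-th point of }I_{uv})$ with $(v,\ i\text{-th point of }I_{vu})$. On unallocated points, let $\Pi$ flip the flag. This is an efficiently computable involution. Its bias matrix satisfies $B\le A/\Lambda$ entrywise and $\|B-A/\Lambda\|\le d2^{-e}\le2^{-n}$. Since $\|A\|=1-\lambda_{\min}(H)$, the claim follows. ∎

For a graph $\Gamma$ of maximum degree at most $D$, with adjacency matrix $A_\Gamma$, put $\lambda(\Gamma)=\|A_\Gamma\|/D$. Let $\mathrm{Rad}_D[a,b]$ be the problem of distinguishing $\lambda(\Gamma)\ge a$ from $\lambda(\Gamma)\le b$. If $D$ is a power of two, the same construction with intervals of length one gives $B=A_\Gamma/D$. Hence, as in [HLS],
$$\mathrm{Rad}_D[a,b]\text{ has a verifier with }c=\tfrac{1+a}2,\ s=\tfrac{1+b}2.\tag{3}$$

**Proof of Theorem 2(a).** We use the idea of the zig-zag product [RVW]. Assume that the number of $|+\rangle$ ancillas is even. Let $P$ be the compression of $\Pi$ to the basis states whose $|0\rangle$ ancillas are zero. It is a symmetric $0/1$ matrix with at most one $1$ per row. Let $J$ project the remaining ancillas onto $|+\cdots+\rangle$, so that $\|JPJ\|=\|B\|$.

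The Margulis–Gabber–Galil graphs on $\mathbb Z_t^2$ are $8$-regular, have efficiently computable neighbors, and have all nontrivial eigenvalues at most $5\sqrt2$ in absolute value [HLW, §8]. Take $t^2$ equal to the dimension of the $|+\rangle$ register. An $O(\log(1/\varepsilon))$-th power gives a symmetric stochastic matrix $E$ on that register, of sparsity $\mathrm{poly}(1/\varepsilon)$, with $EJ=J$ and $\|E-J\|\le\varepsilon$.

Put $A=EPE$. Then $JAJ=JPJ$ and $\|A-JPJ\|\le2\varepsilon$, so
$$\|B\|\le\|A\|\le\|B\|+2\varepsilon .$$
The matrix $H=(I-A)/2$ is stoquastic, $\mathrm{poly}(1/\varepsilon)$-sparse and row-computable. It satisfies $0\preceq H\preceq I$, and its ground energy is $(1-\|A\|)/2$. ∎

## 3. The hard distribution

From now on, $k$ is an integer exceeding a sufficiently large absolute constant, $3\le D\le k$, and $n\ge k^6$. Put
$$L=k^4,\qquad N=2^{k^2},\qquad \ell=(k+1)L+1.$$
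A random *label* takes each of the values $1,\dots,k$ with probability $k^{-2}$, and is $\infty$ otherwise.

**Trees.** For $1\le j\le k+1$, define a random tree $T_j$ whose vertices have a *level* and an *age*. The root has level $j$ and age $0$. A vertex of age $L$ is a leaf. Every other vertex has $D-1$ children, each with an independent label.

- If the label is smaller than the parent's level, the child has that label as its level and has age $0$.
- Otherwise the child has the parent's level, and its age is one more than the parent's.

The depth of $T_j$ is at most $(k+1)L$.

**Base graph.** By [MSS], for every $i\ge0$ there is a simple $D$-regular bipartite graph with sides of size $D2^i$ whose biadjacency matrix has second singular value at most $2\sqrt{D-1}$. Fix such a graph $G_0$ with sides of size $M\in[2^{2k},2^{2k+1})$. Fix a proper coloring of its edges with $D$ colors, which exists by König's theorem.

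Each right vertex $g$ has a *hidden bit* $h_g$. Let $|h|$ be the number of these $M$ bits that equal $1$. For left vertices we set $h_g=1$.

**The graph $\Gamma$.** Let $G$ be a uniformly random $N$-lift of $G_0$. Its vertices are the pairs $(g,\tau)$ with $\tau\in[N]$. Each edge of $G_0$ is replaced by an independent uniform perfect matching of the same color. Give every edge of $G$ an independent label.

A *core vertex* is a pair $(g,\tau)$ with $h_g=1$. A *core edge* is an edge of $G$ with label $\infty$ between two core vertices.

To build $\Gamma$, start from the core vertices and core edges. For each core vertex $v$ and each non-core edge $e$ of $G$ at $v$, join $v$ to the root of an independent copy of $T_j$, where
$$j=\min(\operatorname{label}(e),\,k+1).$$
The joining edge gets the color of $e$. At a tree vertex, the edges to the children get the $D-1$ colors other than that of the parent edge.

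**Names.** An *address* is a triple $(g,\tau,\omega)$, where $\omega$ is a word of at most $\ell$ colors with no two consecutive letters equal. A core vertex has the address with $\omega$ empty. A tree vertex is addressed by the core vertex carrying its tree and the colors on the path from there. All other addresses are *unused*.

There are $2^{O(k^5\log k)}$ addresses. Pad this set to size $2^n$, and name its elements by a uniformly random bijection with $\{0,1\}^n$. Unused addresses and padding elements become isolated vertices of $\Gamma$. A query to a name returns the names of its neighbors.

Let $\mathcal D_z$ be the law of $\Gamma$ when the hidden bits are independent and equal to $1$ with probability $z$.

**Lemma 4.** Under $\mathcal D_z$:

(i) $\lambda(\Gamma)\le\sqrt z+5/\sqrt D$ except with probability at most $e^{-2^k}$;

(ii) $\lambda(\Gamma)\ge\sqrt z-1/\sqrt D$ with probability at least $\frac12$.

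*Proof.* Put $w=\sqrt{|h|/M}$. By Hoeffding's inequality, $|w^2-z|\le k^{-2}$ except with probability $2e^{-2M/k^4}\le e^{-2^k}$. Assume this event, so that $|w-\sqrt z|\le1/k$.

(i) The non-core edges of $\Gamma$ form a forest. Its adjacency matrix is $F+F^{\mathsf T}$, where $F$ has at most one $1$ per row and at most $D$ per column. Its norm is therefore at most $2\sqrt D$.

The biadjacency matrix of $G_0$ is within $2\sqrt D$ in norm of the matrix with all entries $D/M$. So the subgraph induced on $\{g:h_g=1\}$ has norm at most $Dw+2\sqrt D$. Its lift has the same norm, because a positive eigenvector of each component lifts. The core is a subgraph of that lift. Thus $\lambda(\Gamma)\le w+4/\sqrt D$.

(ii) The core has sides of sizes $NM$ and $N|h|$, joined by $DN|h|$ edges of $G$. By Markov's inequality, with probability at least $\frac23$ at most a $3/k$ fraction of these edges have finite labels. Testing on the indicator vectors of the two sides gives
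$$\lambda(\Gamma)\ge(1-3/k)w\ge\sqrt z-4/k\ge\sqrt z-1/\sqrt D.\qquad∎$$

## 4. Acceptance probabilities are bounded on the unit disc

### 4.1 Exploring the trees

An *explorer* has access to independent copies of $T_{k+1}$. At each step it sees either the root of a new copy or a chosen child of a non-leaf it has already seen. It is told whether that vertex is a leaf and, if so, its level. It *succeeds* on a copy if it sees a leaf of level $k+1$ there.

**Lemma 5.** Suppose an explorer sees fewer than $2^k$ vertices, and let $Z$ be the number of copies on which it succeeds. Put $p_0=2^{3k}e^{-k^2}$. Then $\mathbb E K^Z\le(1+Kp_0)^{2^k}$ for all $K\ge1$.

*Proof.* We may fix the explorer's coins. We first show that on a single copy it succeeds with probability at most $p_0$.

Call a vertex of age $0$ a *head*. A leaf *belongs* to the head $L$ steps above it, which has the same level. A head *fires* when a leaf belonging to it is first seen. A head of level $j\ge2$ is *lucky* if it fires when at most one head of level $j-1$ below it has fired.

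Distinct heads of the same level have disjoint subtrees. If no head is lucky, induction shows that a fired head of level $j$ has at least $2^{j-1}$ seen vertices in its subtree. This is impossible for $j=k+1$. So success requires a lucky head.

Regard the labels as sampled in advance on the full $(D-1)$-ary tree. Suppose that the $i$-th vertex seen is a head $v$ of level $j\ge2$. This event depends only on labels that are not strictly below $v$. Condition on all those labels, and on $\min(\text{label},j-1)$ at every vertex strictly below $v$.

This information determines which queried vertices below $v$ are leaves of level at most $j-2$. Given the identity of a head of level $j-1$, it also determines which queried vertices are leaves belonging to that head.

Suppose $v$ is lucky. Then the queries up to the firing of $v$ are determined by one further datum: the time, if any, at which a leaf of level $j-1$ below $v$ is first seen. There are at most $2^k$ possibilities for this datum. Hence the leaf that fires $v$ lies in a fixed set of at most $2^{2k}$ candidates.

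For a candidate to belong to $v$, all $L$ labels on the path from $v$ to it must be at least $j$. Under our conditioning, these labels are independent, and each is at least $j$ with probability at most $1-k^{-2}$. So each candidate belongs to $v$ with probability at most $e^{-k^2}$. A union bound over the candidates and over $i$ gives $p_0$.

For several copies we use the standard direct product argument for decision trees (cf. [NRS]). Number the copies in order of entry. Define the *value* of a partially explored copy as the largest conditional probability of success on it, subject to seeing fewer than $2^k$ of its vertices in total.

Given the history, the copies are independent, each conditioned on its own answers. A step changes only one value and does not increase its expectation. So for a fixed set $S$ of copies, the product of their values is a supermartingale. All of them therefore succeed with probability at most $p_0^{|S|}$. Consequently
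$$\mathbb EK^Z\le\sum_{S\subseteq[2^k]}K^{|S|}p_0^{|S|}=(1+Kp_0)^{2^k}.\qquad∎$$

### 4.2 An exact simulation that reads few zeros

The next simulation has no error. This matters because Section 5 takes linear combinations of acceptance probabilities with very large coefficients.

**Lemma 6.** For every randomized algorithm making at most $2^{3k/4}$ queries to $\Gamma$, there is a randomized decision tree on the hidden bits such that, for every fixed $h$:

- it accepts with exactly the same probability as the algorithm;
- the number $R$ of distinct zero bits that it reads satisfies $\mathbb E(2M)^R\le2$.

*Proof.* We run the algorithm while sampling $\Gamma$ lazily. Discovered core and tree vertices are called *nodes*. We first describe the sampler as if it knew $h$, and then specify which bits it needs to read.

**The sampler.** The operation $\mathrm{Step}(v,i)$ applies to a non-leaf node $v$ whose edge of color $i$ in $\Gamma$ is undiscovered.

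(S1) Suppose $v$ is a core vertex and its color-$i$ edge in $G$ was already sampled from the other end. That edge has a finite label, since otherwise it would be a discovered core edge. Create the root of the corresponding tree.

(S2) Otherwise, draw a label and a uniform *tag* $\tau\in[N]$.

- If $v$ is a tree vertex, create its child with this label. The tag has no effect on the graph.
- If $v$ is a core vertex over $g$, let $g'$ be the color-$i$ neighbor of $g$. Redraw $\tau$ as long as the color-$i$ edge of $G$ at $(g',\tau)$ has already been sampled. Match $v$ to $(g',\tau)$ in $G$, with the drawn label. If this is a core edge, join $v$ to $(g',\tau)$, creating that node if necessary. If not, create a tree root.

The operation $\mathrm{Lookup}(g,\tau,\omega)$ reports "unused" if $h_g=0$. Otherwise it creates the node $(g,\tau)$ if necessary and follows $\omega$, calling Step when needed. It reports "unused" if the first edge is a core edge or if it meets a leaf before the end of $\omega$. Otherwise it returns the last node.

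Names are also assigned lazily. When the algorithm queries an unassigned name, draw uniform elements of the padded set until an unnamed one appears, and give it that name. Every address drawn is identified by Lookup. To answer a query at a non-leaf node, call Step for all undiscovered colors. Unnamed neighbors receive uniform unassigned names.

This samples the matchings, labels and names with exactly the right distribution. A Lookup of an already named address samples nothing new. So one query causes at most $\ell+D$ Steps and creates at most $\ell+D+1$ nodes. In total there are fewer than $2^k$ nodes, and fewer than $2^k$ sampling loops for tags and elements.

**Trails and records.** A core node $(g,\tau)$ created directly by Lookup has as its *trail* the empty walk at $g$. The trail of a Step from $v$, and of the node it creates if any, is the trail of $v$ extended by the color and label of that Step. Thus a trail is a labeled walk $g_0,\dots,g_j$ in $G_0$ with $h_{g_0}=1$.

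The *exit* of a trail is the least $i\ge1$ such that the $i$-th label is finite or $h_{g_i}=0$. A node is a core vertex exactly when its trail has no exit. To *resolve* a trail, read $h_{g_1},h_{g_2},\dots$ until the exit or the end. This reads at most one zero.

Each execution of (S2), and each direct creation of a core node by Lookup, leaves a *record* consisting of its trail and its final tag. There are fewer than $2^k$ records.

**Reading rules.**

(R1) When a node is created, we must decide whether it is a leaf. If its trail contains a finite label, it is a leaf exactly when the smallest label first occurred $L$ steps earlier. This requires no bits. If all labels are infinite, read $h_{g_1},\dots,h_{g_{j-L}}$. No earlier node on the trail is a leaf, so only the last of these bits can be zero. The node is a leaf, necessarily of level $k+1$, exactly when $j>L$ and that bit is zero.

(R2) Whenever (S2) draws a tag that occurs in an earlier record, resolve the current trail and the trails of all records with that tag.

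(R3) In $\mathrm{Lookup}(g,\tau,\omega)$, read $h_g$ and resolve all records with tag $\tau$. Also resolve the trail of the node reached by the first letter of $\omega$, if there is one.

These rules maintain the invariant that *any two records sharing a tag are both resolved*. We check that the bits read determine all actions of the sampler.

- Case (S1) can occur only if another record shares the tag of $v$. All such records are then resolved, so we can decide whether (S1) applies. Nodes created by (S1) have no tag, but are known to be tree vertices.
- If (S2) draws a tag occurring in no earlier record, it accepts that tag and creates a new node. This holds whether or not $v$, or the new node, is a core vertex.
- If (S2) draws an earlier tag, rule (R2) determines whether to redraw, join an existing node, or create a node.
- Rules (R1) and (R3) determine the leaves and the outcomes of Lookup.

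So for fixed coins the simulation is a decision tree on $h$.

**Counting zeros.** Fix $h$. The sampler's actions depend on the labels inside copies of $T_{k+1}$ only through which nodes are leaves. It is therefore an explorer. Let $Z$ be as in Lemma 5. Rule (R1) reads at most one distinct zero for each successful copy, namely the bit at the position of its root, and no other zeros.

Call a draw *exceptional* if it is a tag from an earlier record, or an element of the padded set that is an address or is already named. Given the past, a draw is exceptional with probability at most $p_1=2^{k-k^2}$. Every sampling loop ends at its first non-exceptional draw at the latest. So the number $Y$ of exceptional draws satisfies
$$\mathbb EK^Y\le(1-Kp_1)^{-2^k}\qquad(1\le K<1/p_1).$$

Rules (R2) and (R3) are triggered only by exceptional draws. By the invariant, each application reads at most three new zeros. Hence $R\le Z+3Y$. Since $M=2^{O(k)}$, Cauchy–Schwarz gives
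$$\mathbb E(2M)^R\le\big(\mathbb E(2M)^{2Z}\cdot\mathbb E(2M)^{6Y}\big)^{1/2}\le1+2^{-\Omega(k^2)}.\qquad∎$$

**Corollary 7.** Let $p(z)$ be the acceptance probability under $\mathcal D_z$ of an algorithm making at most $2^{3k/4}$ queries. Put $\rho=1-1/M$. Then $p$ is a polynomial, and:

(i) $|p(z)|\le6$ for all complex $z$ with $|z|\le1$;

(ii) $p(z_0^\theta\rho^{1-\theta})\le2p(z_0)^\theta$ for $0<z_0\le\rho$ and $0<\theta<1$.

*Proof.* Let $w_{S,R}\ge0$ be the expected number of accepting leaves of the decision tree that are reached by reading $S$ ones and $R$ zeros. Then
$$p(z)=\sum_{S+R\le M}w_{S,R}\,z^S(1-z)^R.$$
Average the bound of Lemma 6 over $h$ with parameter $\rho$. Since $2M(1-\rho)=2$, this gives $\sum w_{S,R}\,\rho^S2^R\le2$.

Thus $|p(z)|\le2$ for $|z|\le\rho$. The maximum principle, applied to $p(z)/z^M$ on $|z|\ge\rho$ including infinity, gives $|p|\le2\rho^{-M}\le6$ on the unit disc.

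For (ii), put $z_1=z_0^\theta\rho^{1-\theta}\ge z_0$. Then
$$z_1^S(1-z_1)^R\le\big(z_0^S(1-z_0)^R\big)^\theta(\rho^S)^{1-\theta},$$
and Hölder's inequality applies. ∎

## 5. The top eigenvalue moves with hyperbolic speed at most one

For real $x$, write $\Pr_x$ and $\mathbb E_x$ for probability and expectation under $\mathcal D_{\tanh^2x}$.

**Lemma 8.** Let $\varepsilon>0$ be below a sufficiently small absolute constant. Put $\Theta=\exp(\varepsilon^{-8})$, and suppose $2^{k/4}\le\sigma\le2^{k/2}/\Theta$. Let $B$ be the bias matrix, on input $\Gamma$, of a black-box verifier of cost at most $2^{k/8}$. Let $x_0\ge\varepsilon$ and $0\le b<a\le1-\varepsilon$, and put $\Delta=\operatorname{artanh}a-\operatorname{artanh}b$. If
$$\Pr\nolimits_x[\|B\|>b]\le e^{-\Theta\sigma}\quad\text{for }0\le x\le x_0,$$
then
$$\Pr\nolimits_x[\|B\|\ge a]\le e^{-\sigma}\quad\text{for }0\le x\le x_0+\Delta-7\varepsilon .$$

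*Proof.* The assumption on $\sigma$ implies $\varepsilon^{-8}\le k$. Let $m$ be the witness length, and set
$$W=1/\varepsilon,\qquad u_0=\sigma/\varepsilon,\qquad R_0=u_0\exp(\varepsilon^{-7}),\qquad T=\lfloor\Theta\sigma\rfloor.$$

**Step 1: moments.** By (1), $2^{-m}\operatorname{Tr}B^t$ is the acceptance probability of the following classical algorithm. Start at a uniform basis state, take $t$ steps of the substochastic walk $B$, and accept if the walk survives and returns to its start. For $t\le T$ this uses at most $2\cdot2^{k/8}T\le2^{3k/4}$ queries.

The function $\tanh$ maps the strip $\Sigma=\{|\operatorname{Im}x|\le\pi/4\}$ into the closed unit disc. By Corollary 7(i), for $t\le T$ the function
$$f_t(x)=2^{-m}\,\mathbb E_x\operatorname{Tr}B^t$$
extends holomorphically to $\Sigma$, with $|f_t|\le6$ there.

**Step 2: a test function.** Define
$$\varphi(\lambda)=\operatorname{artanh}((1-\varepsilon^2)\lambda)-\operatorname{artanh}((1-\varepsilon^2)b).$$
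On $|\lambda|\le1+\varepsilon^2$ it is holomorphic, with $|\operatorname{Im}\varphi|\le\pi/4$ and $|\varphi|\le\ln(2/\varepsilon^4)\le W$. On $[-1,1]$ it is real and increasing, with
$$\varphi(b)=0,\qquad \varphi(a)\ge\Delta-\frac{\varepsilon^2}{1-a^2}\ge\Delta-\varepsilon.$$
Note also that $\Delta\le W/2$.

Expand $e^{\zeta\varphi(\lambda)}=\sum_te_t(\zeta)\lambda^t$, and put
$$F(\zeta,x)=\sum_{t\le T}e_t(\zeta)f_t(x).$$
This is entire in $\zeta$. From now on, $\zeta=u+i\xi$ with $u\ge0$ and $|\zeta|\le R_0$. Cauchy's estimates give
$$|e_t(\zeta)|\le(1+\varepsilon^2)^{-t}e^{Wu+\pi|\xi|/4}.$$
In particular, $\sum_{t>T}|e_t(\zeta)|\le\varepsilon^{-2}(1+\varepsilon^2)^{-T}e^{2WR_0}\le1$. So for real $x$,
$$\big|F(\zeta,x)-2^{-m}\,\mathbb E_x\operatorname{Tr}e^{\zeta\varphi(B)}\big|\le1.\tag{4}$$
With $C=7\varepsilon^{-2}$, we obtain
$$|F(\zeta,x)|\le\begin{cases}Ce^{Wu+\pi|\xi|/4}&\text{for }x\in\Sigma,\\ Ce^{Wu}&\text{for }x\in\mathbb R,\\ C&\text{for }x\in[-x_0,x_0].\end{cases}\tag{5}$$
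The first bound sums the Cauchy estimates. The second uses (4) and the fact that $B$ has real spectrum. The third also uses the hypothesis, together with $WR_0\le\Theta\sigma$.

**Step 3: interpolation.** Put $x_*=x_0-\varepsilon\ge0$, and write $x=x_*+y+iv$. We claim that on $\Sigma$,
$$|F(\zeta,x)|\le C\exp(Wu+|\xi||v|),\tag{6}$$
$$|F(\zeta,x_*+iv)|\le C\exp\big((2W\varepsilon^{-2}u+|\xi|)|v|\big).\tag{7}$$
We treat $0\le v\le\pi/4$; the other half of the strip is symmetric. Inequality (6) is the three-lines theorem applied to (5).

For (7), consider the harmonic function $\chi=\varepsilon^{-2}(y^2-v^2+2v)$. On this half of the strip it is nonnegative and tends to infinity with $|y|$. On the boundary it is at least $1$, except on the segment $v=0$, $|y|<\varepsilon$, which lies in $[-x_0,x_0]$.

By (5), $\ln|F|\le\ln C+Wu\chi+|\xi|v$ on the boundary. Since $F$ is bounded in $x$, the maximum principle gives the same inequality inside. Setting $y=0$ proves (7).

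**Step 4: a Laplace transform.** Put $\kappa=1+\varepsilon^2$ and $K=2W\varepsilon^{-4}=2\varepsilon^{-5}$. Define the entire function
$$\Phi(\zeta)=\int_0^WF(\zeta,x_*+y)\,e^{-\kappa\zeta y}\,dy.$$

Suppose $|\xi|=Ku$. Deform the path of integration to $0\to iv_0\to W+iv_0\to W$, where $|v_0|=\pi/4$ and $\xi v_0\le0$. On this path,
$$|e^{-\kappa\zeta(y+iv)}|=e^{-\kappa uy-\kappa|\xi||v|}.$$
Use (7) on the first segment and (6) on the other two. The integrand is then bounded by $C$ times, respectively,
$$e^{(2W\varepsilon^{-2}u-\varepsilon^2|\xi|)|v|},\qquad e^{Wu-\varepsilon^2|\xi|\pi/4},\qquad e^{Wu-\kappa Wu}.$$
Each factor is at most $1$. Thus $|\Phi|\le C':=C(W+2)$ on the two straight sides of the sector
$$\{|\xi|\le Ku,\ |\zeta|\le R_0\}.$$
On its arc, (5) gives $|\Phi|\le C'e^{WR_0}$.

The half-angle of the sector is $\arctan K\le\frac\pi2-\frac1{2K}$. Multiplying it by $1+\frac1{8K}$ gives at most $\frac\pi2-\frac1{4K}$. So the harmonic function $\operatorname{Re}(\zeta/R_0)^{1+1/(8K)}$ is nonnegative on the sector and at least $1/(8K)$ on the arc. By the maximum principle,
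$$\begin{aligned}\ln|\Phi(u_0)|&\le\ln C'+8KWR_0\,(u_0/R_0)^{1+1/(8K)}\\&=\ln C'+16\varepsilon^{-6}e^{-\varepsilon^{-2}/16}\,u_0\ \le\ \ln C'+\sigma.\end{aligned}\tag{8}$$

**Step 5: positivity.** For $x\le x_*$ the conclusion follows from the hypothesis. So let $x_1=x_*+y_1$ with $0\le y_1\le\Delta-6\varepsilon$, and put $p_*=\Pr_{x_1}[\|B\|\ge a]$.

For $x\in[x_1,x_1+1/M]$, the probability of any string $h$ at $x$ is at least $(\cosh x_1/\cosh x)^{2M}\ge e^{-2}$ times its probability at $x_1$. Hence $\Pr_x[\|B\|\ge a]\ge e^{-2}p_*$ on this interval.

For real $\zeta$, every eigenvalue contributes positively to the trace in (4). Keeping only the top eigenvalue and only this interval gives
$$\Phi(u_0)+W\ge\frac{p_*}{e^2M2^m}\exp\Big(u_0\big(\Delta-\varepsilon-\kappa(y_1+1/M)\big)\Big)\ge\frac{p_*\,e^{3\sigma}}{e^2M2^m}.$$
The last step uses $\kappa(y_1+1/M)\le y_1+2\varepsilon$. With (8), this gives
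$$p_*\le e^2M2^m(C'+W)e^{-2\sigma}\le e^{-\sigma},$$
because $m\le2^{k/8}$ and $\sigma\ge2^{k/4}$. ∎

## 6. Proofs of the lower bounds

### Proof of Theorem 1(b)

Lemma 4 does not locate the spectral radius to within the required precision when $\delta$ is small. We therefore apply Lemma 8 to a sequence of shifted thresholds.

Let $D$ be the largest power of $4$ that is less than $d$, so that $D+1\le d\le4D$. Put $\varepsilon=\delta/\sqrt D$ and $k=\lfloor n^{1/6}\rfloor$. Then $k\ge\varepsilon^{-10}\ge D$, and the verifier has cost at most $2^{k/8}$.

Suppose that $c-s\ge300\varepsilon$. Put $b=2s-1$ and $a=b+599\varepsilon$. Then $a\le2c-1-\varepsilon\le1-\varepsilon$, and $\operatorname{artanh}a-\operatorname{artanh}b\ge599\varepsilon$. Define
$$\nu=\frac{\|A_\Gamma\|}{128\sqrt D},\qquad\nu_j=\frac1{16}+j\delta,\qquad J=\Big\lceil\frac1{16\delta}\Big\rceil.$$
Since $\delta\le\frac16$, we have $J\le1/\delta$, $\nu_{J-1}<\frac18$ and $\nu_J\le\frac14$. For $0\le j<J$, let $B_j$ be the bias matrix of the verifier on the input
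$$H_j=(\beta+\nu_j)I-\frac{A_\Gamma}{128\sqrt D}.$$
This matrix is stoquastic and $d$-sparse, and each row is determined by one query to $\Gamma$. It satisfies $0\preceq H_j\preceq I$ whenever $\nu\le\frac13$. Its ground energy is $\beta+\nu_j-\nu$. Therefore
$$\nu\le\nu_j\ \Rightarrow\ \|B_j\|\le b,\qquad\qquad\nu_{j+1}\le\nu\le\tfrac13\ \Rightarrow\ \|B_j\|\ge a.\tag{9}$$

Put $x_0=\operatorname{artanh}(1/\sqrt D)\ge\varepsilon$ and $\bar x=\operatorname{artanh}(33/\sqrt D)\le34/\sqrt D$. With $\Theta$ as in Lemma 8, let
$$x_j=\min(\bar x,\ x_0+592j\varepsilon),\qquad\sigma_j=2^{k/2}(2\Theta)^{-j}.$$
Since $J\ln(2\Theta)\le2\varepsilon^{-9}$, we have $\sigma_J\ge2^{k/4}$. We show by induction on $j\le J$ that
$$\Pr\nolimits_x[\nu\ge\nu_j]\le e^{-\sigma_j}\qquad\text{for }0\le x\le x_j.\tag{10}$$

For $j=0$ this follows from Lemma 4(i), since $6/128<1/16$.

Assume (10) for some $j<J$. By (9), Lemma 8 applies to $B_j$ with $\sigma=\sigma_j/\Theta=2\sigma_{j+1}$. It gives $\Pr_x[\|B_j\|\ge a]\le e^{-2\sigma_{j+1}}$ for $0\le x\le x_{j+1}$. For these $x$, Lemma 4(i) gives $\nu\le38/128<\frac13$ except with probability $e^{-2^k}$. By (9) again,
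$$\Pr\nolimits_x[\nu\ge\nu_{j+1}]\le e^{-2\sigma_{j+1}}+e^{-2^k}\le e^{-\sigma_{j+1}}.$$
This completes the induction.

Finally, $592J\varepsilon\ge37/\sqrt D$, so $x_J=\bar x$. Lemma 4(ii) gives $\Pr_{\bar x}[\nu\ge\frac14]\ge\frac12$, which contradicts (10). Hence $c-s<300\varepsilon\le600\delta/\sqrt d$. ∎

### Proof of Theorem 2(b)

Let $D$ be the least power of two that is at least $25\gamma^{-2}$, and let $k=\lfloor n^{1/6}\rfloor\ge D$. By (3), the problem $\mathrm{Rad}_D[\frac12+2\gamma,\frac12]$ has a verifier with gap $\gamma$.

Consider a reduction from it to $m$-qubit instances $H$ of $\mathrm{StoqSH}_d[\alpha,\beta]$, of cost at most $2^{n^{1/7}}\le2^{k/8}$. We may assume $\delta\ge\gamma$ and $d\le2^k$, since otherwise the claim is trivial. With $\Lambda$ as in (2), put
$$a=\frac{1-\alpha}\Lambda,\qquad b=\frac{1-\alpha-\delta/2}\Lambda\ge\frac a2\ge e^{-k},\qquad T=\lfloor2^{k/2}\rfloor.$$

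On valid instances, $(I-H)/\Lambda$ is positive semidefinite and, by (2), substochastic. Run this walk for $T$ steps from a uniform basis state, and accept if it survives and returns to its start. Reject if a row that is not substochastic is met. This algorithm makes at most $2^{3k/4}$ queries to $\Gamma$. Let $p(z)$ be its acceptance probability.

Take $z_0=(\frac12-\gamma)^2$ and $z_1=(\frac12+3\gamma)^2$. Lemma 4 gives
$$p(z_0)\le b^T+e^{-2^k}\le2b^T,\qquad p(z_1)\ge2^{-m-1}a^T.$$
We have $z_1=z_0^\theta\rho^{1-\theta}$ with $1-\theta=O(\gamma)$. By Corollary 7(ii), $2^{-m-1}a^T\le4b^{\theta T}$. Therefore
$$\frac\delta{2(1-\alpha)}\le\ln\frac ab\le(1-\theta)\ln\frac1b+\frac{m+3}T\le O(\gamma)\ln\frac{2\Lambda}{1-\alpha}.$$
Since $(1-\alpha)\ln\frac1{1-\alpha}\le1$, this gives $\delta=O(\gamma\log2d)$. ∎

### Proof of Theorem 3

We first prove the query version.

**Proposition 9.** Let $\eta>0$ be sufficiently small. Suppose $\eta\le b<a\le1-\eta$, $\ 0\le b'\le1-\eta$, $\ b'<a'\le1$, and
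$$\operatorname{artanh}a'-\operatorname{artanh}b'\ge\operatorname{artanh}a-\operatorname{artanh}b+\eta.\tag{11}$$
Put $\varepsilon=\eta^3$ and $k=\lceil\varepsilon^{-9}\rceil$, and let $D$ be the least power of two that is at least $25\varepsilon^{-2}$. Then no black-box verifier of cost at most $2^{k/8}$ solves $\mathrm{Rad}_D[a,b]$, on graphs with $k^6$-bit names, with completeness $\frac{1+a'}2$ and soundness $\frac{1+b'}2$.

*Proof.* Suppose such a verifier exists. Decrease $a'$ until (11) is an equality, and call the common value $\Delta$. Then
$$\frac{1+a'}{1-a'}\le(2/\eta)^2e^{2\eta}\le5/\eta^2,$$
so $a'\le1-\varepsilon$.

Put $x_0=\operatorname{artanh}(b-\varepsilon)\ge\varepsilon$ and $x_1=\operatorname{artanh}(a+\varepsilon)$. The derivative of $\operatorname{artanh}$ is at most $2/\eta$ on $[0,1-\eta/2]$. Hence
$$x_1-x_0\le\Delta-\eta+4\eta^2\le\Delta-7\varepsilon.$$

Lemma 4(i) and soundness give $\Pr_x[\|B\|>b']\le e^{-2^k}$ for $0\le x\le x_0$. Lemma 8, with thresholds $a',b'$ and $\sigma=2^{k/4}$, gives $\Pr_{x_1}[\|B\|\ge a']<\frac12$. This contradicts Lemma 4(ii) and completeness. ∎

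It remains to diagonalize. Call a triple $e=(c,s,j)$ *admissible* if $\frac12+n^{-j}\le s<c\le1-n^{-j}$ for all large $n$. There are countably many such triples.

For each admissible $e$ and each large input length $n$, reserve a block of the oracle for the adjacency lists of a graph $\Gamma_{e,n}$. Use the parameters of Proposition 9 with
$$\eta=n^{-j}/2,\qquad a=2c(n)-1,\qquad b=2s(n)-1.$$
The degree and the name length are polynomial in $n$. Initially all graphs are edgeless. Every graph will always satisfy the promise of $\mathrm{Rad}_D[a,b]$. By (3), the language
$$L_e=\{1^n:\lambda(\Gamma_{e,n})\ge a\}$$
therefore lies in $\mathsf{StoqMA}^O[c,s]$.

Enumerate the tuples $(e,c',s',V)$ in which the thresholds satisfy the hypotheses of the theorem and $V$ is a uniform polynomial-size oracle verifier. Since
$$\mathcal L(c,s)=2\big(\operatorname{artanh}(2c-1)-\operatorname{artanh}(2s-1)\big),$$
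the hypotheses of Proposition 9 hold for large $n$, with $a'=2c'-1$ and $b'=2s'-1$.

For each tuple in turn, choose $n$ so large that block $(e,n)$ is not frozen and $V$ has cost at most $2^{k/8}$ on input $1^n$. With all other blocks fixed, $V$ is a black-box verifier on $\Gamma_{e,n}$. Proposition 9 supplies a graph satisfying the promise on which $V$ violates completeness $c'$ or soundness $s'$. Put that graph in block $(e,n)$. Then freeze this block and the finitely many blocks that $V$ can query on input $1^n$.

The limiting oracle $O$ defeats every tuple, so $L_e\notin\mathsf{StoqMA}^O[c',s']$. ∎
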